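\documentclass[12pt]{amsart}
\usepackage{amssymb,times}

\title{A polynomial model for the embedded contact homology of
sutured solid tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Golovko's computation of the embedded contact
homology of a solid torus with $2n$ longitudinal sutures. The contact
form is written down in terms of a complex polynomial of degree $n$,
and its Reeb flow lies over the gradient flow of the real part of that
polynomial. The same form also gives the cylindrical contact homology
and the contact homology.
\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

Hutchings's embedded contact homology (ECH)
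\cite{Hutchings,HutchingsSullivan,HutchingsTaubes} is the homology of
a complex built from the closed Reeb orbits of a contact $3$-manifold
and the holomorphic curves in its symplectization. Colin, Ghiggini,
Honda and Hutchings \cite{CGHH} extended it to sutured manifolds and
conjectured that the extension agrees with sutured Floer homology.

Early evidence for this conjecture came from solid tori. Golovko
\cite{Golovko} proved the following theorem, whose answer matches the
sutured Floer homology found by Juh\'asz \cite{Juhasz}. Throughout, we
identify $H_1(S^1\times D^2;\mathbb Z)$ with $\mathbb Z$ by sending the
class of $S^1\times\{pt\}$ to $1$.

\begin{theorem}[\cite{Golovko}]\label{thm:ech}
Suppose that $n\geq 2$ and that the suture $\Gamma$ of $S^1\times D^2$
consists of $2n$ parallel longitudes. Then $(S^1\times D^2,\Gamma)$
carries a nondegenerate adapted contact form $\alpha$ such that, for
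every adapted almost complex structure $J$,
\begin{align*}
ECH(S^1\times D^2,\Gamma,\alpha,J,h)\simeq
\begin{cases}
\mathbb Z^{\binom{n-1}{h}} & \text{if } 0\leq h\leq n-1,\\
0 & \text{otherwise.}
\end{cases}
\end{align*}
In particular,
$ECH(S^1\times D^2,\Gamma,\alpha,J)\simeq\mathbb Z^{2^{n-1}}$.
\end{theorem}

Golovko observed that it is enough to find an adapted form with exactly
$n-1$ embedded Reeb orbits, all positive hyperbolic, all in the class
$1$ and all of the same action. We keep this reduction. The work in
\cite{Golovko} lies in producing the form. It starts from
Cotton-Clay's smoothing \cite{CottonClay} of a singular Hamiltonian,
builds a compatible Liouville form out of a singular foliation,
interpolates between two primitives on a solid cylinder, and then
chooses gluing data and applies the sutured gluing of \cite{CGHH}.

In this paper all of these steps are replaced by the formula
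\begin{align*}
\alpha=du+v\,(d\theta+\eta),\qquad u+iv=i+(z-1)(z-2)\cdots(z-n),
\end{align*}
where $(\theta,z)\in S^1\times\mathbb C$ and $\eta$ is a small,
compactly supported $1$-form on $\mathbb C$. The solid torus is the
region $|u|,|v|\leq C$ for large $C$. Near its boundary the form is
$du+v\,d\theta$, which is already the normal form required of a
sutured contact manifold. By the Cauchy--Riemann equations, the Reeb
field projects to a positive multiple of $\nabla u$. So the closed
orbits are the circles over the $n-1$ saddles of $u$.

Two classical ideas lie behind the formula. Writing a circle-invariant
contact form in terms of a connection and data on the base goes back to
Lutz \cite{Lutz}. Pulling back a contact form by a cover branched along
a transverse link, and correcting it near the branch locus, is due to
Gonzalo \cite{Gonzalo}. Here the form being pulled back is
$du+v\,d\theta$.

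The closest explicit model that we know of is due to Vaugon
\cite[Section~5]{Vaugon}. It is a perturbed invariant form on a solid
torus with longitudinal dividing curves, but for $n\geq 3$ its closed
orbits run around the solid torus in both directions. Vaugon passes to
other contact structures by a study of the Reeb flow after bypass
attachments. Other slopes are treated by gluing in \cite{Golovko2}.
More recently, Colin, Ghiggini and Honda \cite{CGH} identified sutured
ECH with sutured Floer homology over $\mathbb Z/2$, with a partial
splitting by Spin$^c$-structures. Together with \cite{Juhasz} this
gives the total dimension modulo $2$, by way of the isomorphism between
ECH and Heegaard Floer homology for closed manifolds. Our proof uses
none of these results, and it uses no invariance theorem for ECH.

Our form also yields the other two computations of \cite{Golovko}. As
in that paper and in \cite{CGHH}, they are made under the standing
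assumption that the perturbation theory underlying contact homology is
available. Theorem~\ref{thm:ech} does not involve this assumption.

\begin{theorem}[\cite{Golovko}]\label{thm:cyl}
Let $\alpha$ be the form constructed for Theorem~\ref{thm:ech} and let
$\xi=\ker\alpha$. Its cylindrical contact homology is defined and
depends only on $\xi$. The summand
$HC^{cyl,h}(S^1\times D^2,\Gamma,\xi)$ in the class $h$ is
$\mathbb Q^{n-1}$ for $h\geq 1$ and is zero for $h\leq 0$.
\end{theorem}

\begin{theorem}[\cite{Golovko}]\label{thm:ch}
The contact homology of the same form is defined and depends only on
$\xi$, and
\begin{align*}
\sum_{h\in\mathbb Z}\dim_{\mathbb Q}HC^{h}(S^1\times D^2,\Gamma,\xi)\,q^h
=\prod_{m=1}^{\infty}(1+q^m)^{n-1}.
\end{align*}
\end{theorem}

Section~\ref{section:background} collects the definitions.
Section~\ref{section:construction} constructs the sutured contact solid
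torus and finds its Reeb orbits. The three theorems are deduced in
Section~\ref{section:calculations}.

\section{Background}\label{section:background}

We follow the conventions of \cite{CGHH}, specialized to dimension
three.

\subsection{Sutured contact manifolds}

\begin{definition}\label{def:sutured}
A \emph{sutured manifold} consists of a compact oriented $3$-manifold
$M$ with corners, an oriented multicurve $\Gamma\subset\partial M$, and
a neighborhood $U(\Gamma)=[-1,0]_\tau\times[-1,1]_t\times\Gamma$ of
$\Gamma=\{\tau=t=0\}$, subject to two conditions.
\begin{itemize}
\item[(S1)] $U(\Gamma)$ meets $\partial M$ in
$\{\tau=0\}\cup\{t=\pm1\}$, and the set of corners of $M$ is
$\{\tau=0,\ t=\pm1\}$.
\item[(S2)] The complement of $\{\tau=0,\ |t|<1\}$ in $\partial M$ is a
disjoint union $R_+\sqcup R_-$. Here $R_+$ is oriented as $\partial M$,
$R_-$ is oriented as $-\partial M$, and $\Gamma$ is oriented as
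$\partial R_+$.
\end{itemize}
\end{definition}

\begin{definition}\label{def:adapted}
A positive contact form $\alpha$ on $M$ is \emph{adapted} if the
following hold for $\beta_\pm=\alpha|_{R_\pm}$.
\begin{itemize}
\item[(A1)] $d\beta_\pm$ is a positive area form, and the vector field
$Y_\pm$ defined by $i_{Y_\pm}d\beta_\pm=\beta_\pm$ points outward along
$\partial R_\pm$.
\item[(A2)] On $U(\Gamma)$ one has $\alpha=C\,dt+\beta$, where $C$ is a
positive constant and $\beta$ involves neither $t$ nor $dt$.
\item[(A3)] $Y_\pm=\partial_\tau$ on $R_\pm\cap U(\Gamma)$.
\end{itemize}
\end{definition}

The \emph{completion} $(M^*,\alpha^*)$ is formed by prolonging the Reeb
flow lines beyond $R_\pm$ to infinity, and then extending the side to
all $\tau\geq0$ and $t\in\mathbb R$ with the form
$C\,dt+e^\tau\beta|_{\tau=0}$. The Reeb field is $C^{-1}\partial_t$ on
the added pieces, so completing creates no closed orbits.

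\subsection{Reeb orbits}

Write $R_\alpha$ for the Reeb field and $\xi=\ker\alpha$. The
\emph{action} of a closed orbit $\gamma$ is
$\mathcal A(\gamma)=\int_\gamma\alpha$. The form $\alpha$ is
\emph{nondegenerate} if no closed orbit, embedded or not, has $1$ as an
eigenvalue of its linearized return map on $\xi$. A nondegenerate orbit
is \emph{hyperbolic} if these eigenvalues are real, and \emph{positive
hyperbolic} if they are positive. A positive hyperbolic orbit has even
Conley--Zehnder index in every trivialization.

\subsection{Sutured embedded contact homology}\label{section:defech}

Let $\alpha$ be adapted and nondegenerate. An \emph{orbit set} is a
finite collection $a=\{(\gamma_j,m_j)\}$ of distinct embedded orbits
with positive integer multiplicities. It has a homology class
$[a]=\sum m_j[\gamma_j]$ and an action
$\mathcal A(a)=\sum m_j\mathcal A(\gamma_j)$. It is \emph{admissible}
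if each hyperbolic orbit in it has multiplicity $1$. The ECH complex in
the class $h$ is the free $\mathbb Z$-module on the admissible orbit
sets with $[a]=h$. The empty orbit set is allowed.

An almost complex structure $J$ on $\mathbb R_s\times M^*$ is
\emph{adapted} if it is $s$-invariant, takes $\partial_s$ to the Reeb
field, preserves $\xi$, and satisfies $d\alpha^*(w,Jw)>0$ for
$0\neq w\in\xi$. The coefficient of $b$ in $\partial a$ is a signed
count, modulo translation, of the $J$-holomorphic curves of ECH index
$1$ with positive ends at $a$ and negative ends at $b$. About the
index we need only that it vanishes on unions of branched covers of
trivial cylinders $\mathbb R\times\gamma$. To make the count finite in
general, one takes $J$ generic and \emph{tailored} in the sense of
\cite[Section~3.1]{CGHH}. For our form there will be no curves to count
for any adapted $J$, because of the following standard fact
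(see \cite{HutchingsSullivan} and \cite[Lemma~5.4]{BEHWZ}).

\begin{lemma}\label{lem:action}
Let $J$ be adapted. If $\mathcal A(a)=\mathcal A(b)$, then every
$J$-holomorphic curve from $a$ to $b$ is a union of branched covers of
trivial cylinders.
\end{lemma}

\begin{proof}
Let $f$ be the projection of the curve to $M^*$. As $J$ is adapted,
$f^*d\alpha^*$ is nonnegative, and it vanishes only where $df$ takes
values in the Reeb line. By Stokes' theorem its integral is
$\mathcal A(a)-\mathcal A(b)=0$. So $f$ maps each component into one
Reeb trajectory, which must be the closed orbit at its ends.
\end{proof}

\subsection{Sutured contact homology}

This subsection is used only for Theorems~\ref{thm:cyl}
and~\ref{thm:ch}. A closed orbit is \emph{good} unless it is an even
cover of an embedded orbit whose return map has negative eigenvalues.
Its degree is its Conley--Zehnder index minus $1$. The cylindrical
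complex is the $\mathbb Q$-vector space on the good orbits, and the
contact homology complex is the free unital supercommutative
$\mathbb Q$-algebra on them \cite{EGH}. Both differentials have odd
degree and preserve the total homology class. Under the standing
assumption of Section~\ref{section:intro}, we have the following.

\begin{fact}[{\cite[Theorem~1.1]{CGHH}; \cite{Bourgeois}}]\label{fact:inv}
Sutured contact homology is defined and is independent of the adapted
form for $\xi$, the tailored $J$ and the perturbation. The same holds
for cylindrical contact homology among forms with no contractible
closed orbit.
\end{fact}

\begin{fact}[\cite{Fabert}]\label{fact:fabert}
Branched covers of trivial cylinders contribute zero to the contact
homology differential. Hence this differential strictly decreases the
action.
\end{fact}

\section{Construction}\label{section:construction}

Let $\theta$ be the coordinate on $S^1=\mathbb R/\mathbb Z$ and
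$z=x+iy$ the coordinate on $\mathbb C$. Put $\omega=dx\wedge dy$ and
orient $S^1\times\mathbb C$ by $\omega\wedge d\theta$.

\subsection{Contact form}

Define real functions $u$ and $v$ on $\mathbb C$ by
\begin{align*}
p(z)=u+iv=i+(z-1)(z-2)\cdots(z-n).
\end{align*}
By Rolle's theorem $p'$ has $n-1$ distinct real zeros
$z_1,\dots,z_{n-1}$. Since $\deg p'=n-1$, these are all of its zeros
and they are simple. Thus
\begin{align}\label{eq:crit}
v(z_k)=1,\qquad p''(z_k)\in\mathbb R\setminus\{0\}.
\end{align}

Fix a compactly supported smooth function $\chi$ on $\mathbb C$ that
equals $1$ near each $z_k$. For $\varepsilon>0$ set
\begin{align*}
\eta=\varepsilon\chi\,x\,dy,\qquad \alpha=du+v\,(d\theta+\eta).
\end{align*}
Then $d\eta=\varepsilon g\,\omega$, where $g=\partial_x(x\chi)$ has
compact support and equals $1$ near each $z_k$.

\begin{lemma}\label{lem:contact}
For small $\varepsilon$ the function $\rho=|p'|^2+\varepsilon v^2g$ is
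positive, $\alpha$ is a positive contact form on $S^1\times\mathbb C$,
and
\begin{align}\label{eq:reeb}
R_\alpha=\frac1\rho\Bigl(\nabla u+
\bigl(\varepsilon vg-\eta(\nabla u)\bigr)\,\partial_\theta\Bigr),
\end{align}
where $\nabla u=u_x\partial_x+u_y\partial_y$.
\end{lemma}

\begin{proof}
The closure of $\{g<0\}$ is compact and contains no zero of $p'$, so
$\rho$ is positive there for small $\varepsilon$. Elsewhere both terms
of $\rho$ are nonnegative. The first vanishes only at the points $z_k$,
where the second equals $\varepsilon$. Hence $\rho>0$.

The Cauchy--Riemann equations give
\begin{align*}
du\wedge dv=|p'|^2\omega,\quad du(\nabla u)=|p'|^2,\quad
dv(\nabla u)=0,\quad i_{\nabla u}\,\omega=dv.
\end{align*}
With $\lambda=d\theta+\eta$ we have $\alpha=du+v\lambda$ and
$d\alpha=dv\wedge\lambda+\varepsilon vg\,\omega$, so
\begin{align*}
\alpha\wedge d\alpha=du\wedge dv\wedge\lambda
+\varepsilon v^2g\,\lambda\wedge\omega=\rho\,\omega\wedge d\theta>0.
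\end{align*}
Let $W$ be $\rho$ times the right side of \eqref{eq:reeb}. Then
$dv(W)=0$ and $\lambda(W)=\varepsilon vg$. Therefore
\begin{align*}
i_Wd\alpha=-\varepsilon vg\,dv+\varepsilon vg\,dv=0,\qquad
\alpha(W)=|p'|^2+\varepsilon v^2g=\rho,
\end{align*}
which proves \eqref{eq:reeb}.
\end{proof}

From now on $\varepsilon$ is fixed as in Lemma~\ref{lem:contact}.

\subsection{Sutures}

Choose $C>0$ so large that $|p|<C/e$ on the support of $\chi$, where
$e=\exp(1)$. On the set $\{|p|\geq C/e\}$ both $\eta=0$ and $p'\neq0$.
So there $(u,v,\theta)$ are positively oriented local coordinates, and
\begin{align}\label{eq:standard}
\alpha=du+v\,d\theta.
\end{align}
Let $Q=[-C,C]^2\subset\mathbb C$ and $M=S^1\times p^{-1}(Q)$. Inside
$M$, define
\begin{align*}
R_\pm=\{u=\pm C\},\qquad \Gamma=\{u=0,\ |v|=C\},\qquad
U(\Gamma)=\{|v|\geq C/e\},
\end{align*}
and orient $\Gamma$ by $v\,d\theta$.

\begin{lemma}\label{lem:sutured}
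$(M,\Gamma,U(\Gamma))$ is a sutured solid torus with $2n$ parallel
longitudinal sutures, and $\alpha$ is adapted to it.
\end{lemma}

\begin{proof}
All critical values of $p$ lie in the interior of $Q$. Hence $p$
restricts to an $n$-sheeted covering
$E\to\mathbb C\setminus\operatorname{int}Q$. Every component of $E$
maps onto the base and so is unbounded. Since $E$ contains the
complement of a large disk, it is connected. The base deformation
retracts onto $\partial Q$, so $p^{-1}(\partial Q)$ is connected too.
It is therefore a simple closed curve that covers $\partial Q$ exactly
$n$ times, and $p^{-1}(Q)$ is the disk that it bounds. Thus $M$ is a
solid torus and $\Gamma=S^1\times\{2n\text{ points}\}$.

The two rectangles that make up $Q\cap\{|v|\geq C/e\}$ are simply
connected and contain no critical value. So the preimage of each
consists of $n$ diffeomorphic copies of it. Consequently $\theta$
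together with
\begin{align*}
\tau=\log(|v|/C),\qquad t=u/C
\end{align*}
identifies $U(\Gamma)$ with $[-1,0]\times[-1,1]\times\Gamma$. The
boundary of $M$ is $\{|v|=C\}\cup\{|u|=C\}$, with corners where the two
pieces meet. This gives (S1) and the decomposition in (S2). By
\eqref{eq:standard}, on $U(\Gamma)$ we have
$\alpha=C\,dt\pm Ce^\tau d\theta$, where the sign is that of $v$. This
is (A2).

Each component of $R_\pm$ is an annulus with coordinates
$(v,\theta)\in[-C,C]\times S^1$. The outward normal along $R_\pm$ is
$\pm\partial_u$, so (S2) prescribes the orientation $dv\wedge d\theta$
on both $R_+$ and $R_-$. The induced orientation of $\partial R_+$ is
$v\,d\theta$, which agrees with that of $\Gamma$. Finally,
$\beta_\pm=v\,d\theta$ by \eqref{eq:standard}. Hence
$d\beta_\pm=dv\wedge d\theta$ is positive and $Y_\pm=v\,\partial_v$.
This field points outward at $v=\pm C$ and equals $\partial_\tau$ on
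$R_\pm\cap U(\Gamma)$, which gives (A1) and (A3).
\end{proof}

\subsection{Reeb orbits}

Let $\gamma_k=S^1\times\{z_k\}$, oriented by $\partial_\theta$. These
circles lie in the interior of $M$, because $|p(z_k)|<C/e$.

\begin{lemma}\label{lem:orbits}
The embedded closed orbits of $R_\alpha$ are
$\gamma_1,\dots,\gamma_{n-1}$. Each has action $1$ and homology class
$1$, and all of their iterates are nondegenerate and positive
hyperbolic.
\end{lemma}

\begin{proof}
By \eqref{eq:reeb}, $du(R_\alpha)=|p'|^2/\rho\geq0$. The integral of
$du$ over a closed orbit is zero, so $p'$ vanishes along any such
orbit, which must therefore lie in some $\gamma_k$. Conversely, on
$\gamma_k$ we have $\nabla u=0$, $v=g=1$ and $\rho=\varepsilon$, so
$R_\alpha=\partial_\theta$. Thus $\gamma_k$ is an orbit of action $1$
and class $1$.

The projection $S^1\times\mathbb C\to\mathbb C$ carries $R_\alpha$ to
$X=\rho^{-1}\nabla u$. Along $\gamma_k$ the kernel of its differential
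is the Reeb line. It therefore identifies $\xi$ with
$T_{z_k}\mathbb C$, and the linearized Reeb flow with the linearized
flow of $X$ at its zero $z_k$. Since $p''(z_k)$ is real,
\begin{align*}
DX(z_k)=\frac1\varepsilon\operatorname{Hess}u(z_k)=
\begin{pmatrix}c_k&0\\0&-c_k\end{pmatrix},
\qquad c_k=\frac{p''(z_k)}{\varepsilon}.
\end{align*}
The return map of the iterate $\gamma_k^m$ thus has eigenvalues
$e^{\pm mc_k}$. They are positive, and they differ from $1$ by
\eqref{eq:crit}.
\end{proof}

\section{Calculations}\label{section:calculations}

Any family of $2n$ parallel longitudinal sutures on $S^1\times D^2$ is
carried to $S^1\times\{2n\text{ points}\}$ by a power of the twist
$(\theta,w)\mapsto(\theta,e^{2\pi i\theta}w)$ followed by an isotopy.
The orientations of the sutures alternate, and a rotation of $D^2$
exchanges the two ways in which they can do so. These maps preserve
the orientation of the solid torus and act trivially on $H_1$. By
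Lemma~\ref{lem:sutured}, we may therefore take
$(S^1\times D^2,\Gamma)$ to be $(M,\Gamma)$, with the form $\alpha$ of
Section~\ref{section:construction}.

\subsection{Sutured embedded contact homology}

\begin{proof}[Proof of Theorem~\ref{thm:ech}]
By Lemma~\ref{lem:orbits}, $\alpha$ is nondegenerate, and its admissible
orbit sets are the subsets of $\{\gamma_1,\dots,\gamma_{n-1}\}$. A
subset with $h$ elements has homology class $h$ and action $h$. So the
complex in the class $h$ is free of rank $\binom{n-1}{h}$ for
$0\leq h\leq n-1$, and it is zero for all other $h$.

Any two generators in one class have the same action. By
Lemma~\ref{lem:action}, every $J$-holomorphic curve between them is a
union of branched covers of trivial cylinders, and so has ECH index
$0$. Hence $\partial=0$ for every adapted $J$, and the homology equals
the complex. The total rank is $\sum_h\binom{n-1}{h}=2^{n-1}$.
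\end{proof}

\subsection{Sutured cylindrical contact homology}

\begin{proof}[Proof of Theorem~\ref{thm:cyl}]
By Lemma~\ref{lem:orbits}, the closed orbits are the $\gamma_k^m$ with
$1\leq k\leq n-1$ and $m\geq1$. None is contractible, so
Fact~\ref{fact:inv} applies. All of them are positive hyperbolic, and
hence good and of odd degree. The differential changes the parity of
the degree, so it vanishes. The class $h$ contains the $n-1$ generators
$\gamma_k^h$ if $h\geq1$, and no generator otherwise.
\end{proof}

\subsection{Sutured contact homology}

\begin{proof}[Proof of Theorem~\ref{thm:ch}]
Existence and invariance are given by Fact~\ref{fact:inv}. Since the
generators $\gamma_k^m$ are odd, the complex is the exterior algebra on
them. The action of a monomial equals its homology class. The
differential preserves the class, and by Fact~\ref{fact:fabert} it
strictly lowers the action, so it is zero. For each $m\geq1$ there are
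$n-1$ generators in the class $m$, and together they contribute the
factor $(1+q^m)^{n-1}$ to the generating function.
\end{proof}

\end{document}
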